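\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\title{Spin-orbit entanglement of radial wave packets under exact Dirac--Coulomb evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spin motion of radial wave packets in hydrogenic ions with $Z\le118$ is derived from the full Dirac equation. The error vanishes for large principal quantum number, uniformly over all times. The motion is governed by the difference $\Delta$ of two relativistic quantum defects. The approximation used so far, non-relativistic wave functions with relativistic energies, does not become exact in this limit. For packets containing many levels its largest error in the spin-orbit coherence tends to $2\sin(\pi\Delta/2)$, which is $0.44$ for $p$ states of uranium. All revivals of the coherence on the revival time scale are classified. They occur at a dense set of times, and their heights depend on the arithmetic nature of $\Delta$. At the previously predicted revival the spin can disentangle completely if and only if $1/\Delta$ is an odd integer.
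\end{abstract}

\section{Introduction}

Rydberg wave packets have been studied for four decades \cite{parker,alber}. Their collapse, revivals and fractional revivals are well understood \cite{averbukh,leichtle}, also in the presence of a quantum defect \cite{bluhm}. A short laser pulse creates a radial wave packet (RWP), with many values of $n$ and one low value of $l$. The spin-orbit precession of $p$ wave packets has been observed \cite{wen}.

In hydrogenic ions the spin motion was calculated with Dirac eigenfunctions for circular \cite{circular} and elliptic \cite{elliptic} packets. These have large $l$, and non-relativistic wave functions with relativistic energies describe them well. Turek and Rozmej \cite{TR} applied that approximation to RWP. They found a smooth spin precession with a short period $T_{\rm ls}$, then a collapse, and then a revival at $t\approx n_{\rm av}T_{\rm ls}/3$.

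In this paper the approximation is removed. The small components are indeed negligible. However, at low $l$ the large components for $j=l\pm1/2$ differ by an amount that does not decrease with $n$. We obtain a formula for the spin with an error bound independent of time. From it we find the exact limiting error of the earlier approximation, and the times and heights of all revivals on the scale $T_{\rm rev}$.

Several ingredients are known. The leading term of our overlap formula (\ref{overlap}) is familiar in quantum defect theory \cite{bhatti}; we prove it with a uniform remainder. Evolution by repeated scattering at the core is known for two-electron atoms \cite{wang,zobay}. Poisson summation is a standard tool for revivals \cite{leichtle}. Our coherence is a kind of Loschmidt echo, and such echoes are known to revive in integrable systems \cite{gorin,riviere}. The rigorous semiclassical theory of coherent states with spin-orbit coupling \cite{bolte} concerns smooth potentials and times up to the Ehrenfest time, so it does not reach the revivals. We know of no earlier version of the uniform estimate (\ref{main}), the sharp error (\ref{sharp}) or the height law (\ref{height}).

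\section{Construction of wave packet}

Let $\zeta=Z\alpha$ with $0<\zeta\le\sqrt3/2$, which covers $Z\le118$, and fix $l\ge1$. The nucleus is a point charge. Lengths are in units of $a_0/Z$, energies in units of $\zeta^2m_0c^2$, and $\hbar=1$. The signs $\pm$ refer to $j=l\pm1/2$. Put
\be
\delta_+=l+1-\sqrt{(l+1)^2-\zeta^2},\qquad
\delta_-=l-\sqrt{l^2-\zeta^2},\qquad \Delta=\delta_--\delta_+ ,
\ee
so that $0<\delta_+<\delta_-\le1/2$. The Dirac energies are $E(n-\delta_\pm)$, where
\be
E(\nu)=\frac{W-1}{\zeta^2},\qquad W=\frac{\nu}{\sqrt{\nu^2+\zeta^2}} .
\ee
We write $N$ for $n_{\rm av}$ and use the Gaussian weights
\be
c(\nu)=(2\pi\sigma^2)^{-1/4}e^{-(\nu-N)^2/4\sigma^2},\qquad
1\le\sigma\le N,\quad N\ge2l+2 .
\ee
The small parameter is
\be
\varepsilon=\sigma/N+e^{-2\pi^2\sigma^2}.
\ee
All constants implied by $O(\cdot)$ depend on $l$ only. In particular they do not depend on $Z$ or on time.

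Let $u_{\nu\lambda}(r)$, with $\nu-\lambda=1,2,\ldots$, be the normalized bound solution of
\be\label{coulomb}
u''+\left[\frac2r-\frac1{\nu^2}-\frac{\lambda(\lambda+1)}{r^2}\right]u=0
\ee
that is positive at large $r$. We need two estimates, both proved in Appendix A. First, the normalized Dirac radial functions $(P,Q)$ with $n\ge l+1$ satisfy, for a suitable choice of sign,
\be\label{reduce}
\|(P,Q)-(u_{\nu\lambda},0)\|\le 2\zeta/\nu,\qquad
\nu=n-\delta_\pm,\quad\lambda=l-\delta_\pm .
\ee
Second, for $\lambda,\lambda'\in[l-\frac12,l]$ and $\nu,\nu'\in[N/2,3N/2]$,
\be\label{overlap}
\langle u_{\nu\lambda}|u_{\nu'\lambda'}\rangle=\sinc(\nu-\nu')+O(1/N),
\qquad \sinc q=\frac{\sin\pi q}{\pi q}.
\ee
The approximation of \cite{TR} replaces this overlap matrix by the identity.

The initial state of the angles and the spin is $\chi=Y_{ll}\binom ab$ with $|a|^2+|b|^2=1$. Let $\chi_\pm$ be its projections on $j=l\pm1/2$, and let $|n,\pm\rangle$ be the Dirac eigenstate with large component $r^{-1}P\chi_\pm$. Our packet is
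\be\label{packet}
\Psi(0)=\sum_\pm\sum_{n\ge l+1}c(n-\delta_\pm)\,|n,\pm\rangle .
\ee
Both fine-structure series are thus populated with the same function of energy. We also treat the product state of \cite{TR}, whose small components vanish:
\be\label{product}
\Psi_r(0)=r^{-1}\sum_{n\ge l+1}c(n)\,u_{nl}\,\chi .
\ee
The factor $(-1)^n$ of \cite{TR} is contained in our sign convention. Both states evolve under the exact Dirac--Coulomb Hamiltonian.

\section{Time evolution}

For $0\le\delta\le1/2$ define a radial function and a function of the Kepler mean anomaly $\theta\in[-\pi,\pi]$:
\be
\psi_\delta=\sum_{n\ge l+1}c(n-\delta)e^{-iE(n-\delta)t}u_{n-\delta,l-\delta},\qquad
\varphi_\delta=\sum_{\nu\in\Z-\delta}c(\nu)e^{i\nu\theta-iE(\nu)t}.
\ee
The outer turning point is at $\theta=0$ and the nucleus at $\theta=\pm\pi$. Scalar products in $\theta$ are taken with the measure $d\theta/2\pi$, so that $\langle e^{i\nu\theta}|e^{i\nu'\theta}\rangle=\sinc(\nu-\nu')$. We abbreviate $\psi_\pm=\psi_{\delta_\pm}$ and $\varphi_\pm=\varphi_{\delta_\pm}$.

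By Chebyshev's inequality, the terms with $|\nu-N|>N/2$ have total norm $O(\sigma/N)$ in each of these sums and in (\ref{packet}). To the other terms we apply (\ref{overlap}) and $\sum c(\nu)=O(\sqrt\sigma)$. Time enters only through factors of modulus one, so for all $t$
\be\label{transfer}
\langle\psi_\delta|\psi_{\delta'}\rangle=\langle\varphi_\delta|\varphi_{\delta'}\rangle+O(\sigma/N).
\ee
Poisson summation gives $\|\varphi_\delta\|^2=1+O(e^{-2\pi^2\sigma^2})$.

In the same way (\ref{reduce}) shows that $\Psi(t)$ is within $O(\varepsilon)$ in norm of the bispinor with large component $r^{-1}(\psi_+\chi_++\psi_-\chi_-)$ and no small component. The spin-up and spin-down parts of this bispinor are
\be\label{components}
r\Psi_1=a\psi_+Y_{ll}+b\frac{\sqrt{2l}}{2l+1}(\psi_+-\psi_-)Y_{l,l-1},\qquad
r\Psi_2=b\,\frac{\psi_++2l\psi_-}{2l+1}Y_{ll}.
\ee
Hence every bounded observable of the angles and the spin depends on time only through the coherence $\langle\psi_+|\psi_-\rangle$. By (\ref{transfer}), \emph{uniformly for all times},
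\be\label{main}
\langle\psi_+|\psi_-\rangle=C(t)+O(\varepsilon),\qquad
C(t)=\langle\varphi_+|\varphi_-\rangle=\sum_{q\in\Z+\Delta}\sinc(q)\,S^+_q(t),
\ee
where, for any real $q$,
\be\label{Sdef}
S_q^\pm(t)=\sum_{\nu\in\Z-\delta_\pm}c(\nu)c(\nu-q)\,e^{i[E(\nu)-E(\nu-q)]t}.
\ee
These sums are Fourier coefficients:
\be\label{fourier}
S_q^+=\langle e^{-iq\theta}\varphi_+|\varphi_-\rangle\quad(q\in\Z+\Delta),\qquad
S_k^\pm=\langle e^{-ik\theta}\varphi_\pm|\varphi_\pm\rangle\quad(k\in\Z).
\ee

The product state (\ref{product}) behaves in the same way. At $t=0$ Poisson summation gives
\[
\varphi_\delta=\sum_m e^{2\pi im\delta}F(\theta+2\pi m),\qquad
F(\theta)=(8\pi\sigma^2)^{1/4}e^{iN\theta-\sigma^2\theta^2}.
\]
The term $m=0$ does not depend on $\delta$, and the rest has norm $O(e^{-\pi^2\sigma^2})$. Then (\ref{transfer}) gives $\|\psi_0-\psi_\pm\|^2=O(\varepsilon)$ at $t=0$. By unitarity, $\|\Psi_r(t)-\Psi(t)\|=O(\sqrt\varepsilon)$ for all $t$. This bound includes the continuum and negative-energy parts of $\Psi_r$.

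The time scales are
\be
T_{\rm cl}=\frac{2\pi}{E'(N)}=2\pi(N^2+\zeta^2)^{3/2},\quad
T_{\rm rev}=\frac{4\pi}{|E''(N)|}\simeq\frac{2N}3T_{\rm cl},\quad
T_{\rm ls}=\frac{T_{\rm cl}}\Delta .
\ee
The last one agrees with the fine-structure period up to a factor $1+O(1/N)$. For $Z=92$ and $l=1$ one has $\Delta=0.14282$ and $1/\Delta=7.002$. For $t\ge0$ we put
\be
\tau=2t/T_{\rm rev},\qquad \beta=E'''(N)\,t\simeq8\pi\tau/N .
\ee

To display the revivals, replace $E$ by its cubic Taylor polynomial at $N$. We have $E''''=O(N^{-6})$ for $|\nu-N|\le N/2$, and $t=O(\tau N^4)$. The sequence $c(\nu)e^{-iE(\nu)t}$ therefore changes by $O(\sigma/N+\tau\sigma^4/N^2)$ in $\ell^2$. The same bound holds for the change of each $S_q^\pm$ and of $C$ as a whole, since all are scalar products.

With $x=\nu-N-q/2$, the weight in (\ref{Sdef}) is $e^{-q^2/8\sigma^2}c(N+x)^2$. The phase becomes
\[
2\pi qt/T_{\rm cl}-2\pi q\tau x+\beta qx^2/2+\beta q^3/24 .
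\]
It is quadratic in $x$, so Poisson summation leads to Gaussian integrals. With $z=1-i\beta q\sigma^2$ the result is
\be\label{closed}
S_q^\pm\simeq\frac{e^{-q^2/8\sigma^2+2\pi iqt/T_{\rm cl}+i\beta q^3/24}}{\sqrt z}
\sum_{s\in\Z}e^{-2\pi^2\sigma^2(q\tau-s)^2/z}\;e^{2\pi is(N+\delta_\pm+q/2)} .
\ee
Using the quadratic Taylor polynomial instead amounts to setting $\beta=0$. The error is then $O(\sigma/N+\tau\sigma^3/N)$.

\section{Expectation values of spin operators}

Put $p=4l(1-\mathrm{Re}\,C)/(2l+1)^2$. Equations (\ref{components}) and (\ref{main}) give
\begin{align}
\langle\sigma_x\rangle_t+i\langle\sigma_y\rangle_t&=2\bar ab\,\frac{1+2l\,C}{2l+1},\qquad
\langle\sigma_z\rangle_t=|a|^2-|b|^2+2|b|^2p,\label{spin}\\
1-|\langle\boldsymbol\sigma\rangle_t|^2&=4|b|^4p(1-p)+\frac{16l^2|ab|^2}{(2l+1)^2}\,(1-|C|^2).\label{tangle}
\end{align}
\emph{These formulas hold at all times, with error $O(\varepsilon)$ for the packet (\ref{packet}) and $O(\sqrt\varepsilon)$ for the packet (\ref{product}).} The quantity (\ref{tangle}) measures the entanglement of the spin with the spatial motion. For $|C|\le1$ we have $p\le8/9$, so if $b\ne0$ it vanishes only for $C=1$.

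The approximation of \cite{TR} gives (\ref{spin}) with $C$ replaced by\footnote{The constant terms printed in \cite{TR} for $\langle\sigma_z\rangle$, and for $\langle\sigma_x\rangle$ when $l>1$, do not reproduce the initial spin. We compare with the values that follow from the wave function given there.}
\be
C_0(t)=\sum_n c(n)^2e^{i[E(n-\delta_+)-E(n-\delta_-)]t}=S_\Delta^+(t)+O(1/\sigma+\sigma/N).
\ee
The last equality holds because a shift by $\delta_\pm$ changes $c$ by $O(1/\sigma)$ in $\ell^2$. So that approximation keeps one harmonic of (\ref{main}) and gives it weight one.

We first consider short times. Let $[u]$ be the integer nearest to $u$. Expanding the constant $1$ on $|u|<1/2$ in the orthonormal basis $e^{2\pi iqu}$, $q\in\Z+y$, gives $\sum_q\sinc(q)e^{2\pi iqu}=e^{2\pi iy[u]}$ in the mean-square sense. Replace $u$ by $u+Y$, multiply by $e^{-2\pi iq_*Y}$, and average over a centred normal variable $Y$ of variance $v$:
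\be\label{average}
\sum_{q\in\Z+y}\sinc(q)\,e^{2\pi iqu-2\pi^2v(q-q_*)^2}
=\mathbb E\,e^{2\pi iy[u+Y]-2\pi iq_*Y}.
\ee
In particular this sum has modulus at most one. In (\ref{closed}) with $\beta=0$, completing the square gives
\[
\frac{q^2}{8\sigma^2}+2\pi^2\sigma^2(q\tau-s)^2=2\pi^2v\Big(q-\frac{\sigma^2\tau s}v\Big)^2+\frac{s^2}{8v},
\qquad v=\frac1{16\pi^2\sigma^2}+\sigma^2\tau^2 .
\]
We apply (\ref{average}) for each $s$ and obtain
\be\label{steps}
\left|C(t)-\mathbb E\,e^{2\pi i\Delta[t/T_{\rm cl}+Y]}\right|
\le2\sum_{s\ge1}e^{-s^2/8v}+O\!\left(\frac{\sigma+\tau\sigma^3}N\right).
\ee
As long as $v$ is small, the spin moves in steps. It is at rest during most of the orbit. At each passage by the nucleus the phase of $C$ advances by $2\pi\Delta$, within a time of order $\sqrt v\,T_{\rm cl}$. For $p$ states of uranium the step is $51.4^\circ$.

By the \emph{many-level limit} we mean
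\be\label{limit}
N\to\infty,\qquad\sigma\to\infty,\qquad\sigma^2/N\to0,
\ee
with $\zeta$ and $l$ fixed. In this limit $\varepsilon\to0$, so the following statements apply to both initial states.

By (\ref{fourier}), $C-S_\Delta^+=\langle(1-e^{-i\Delta\theta})\varphi_+|\varphi_-\rangle$. On $[-\pi,\pi]$ we have $|1-e^{-i\Delta\theta}|\le2\sin(\pi\Delta/2)$, which bounds $|C-C_0|$ at all times, up to $o(1)$. Conversely, take $t=uT_{\rm cl}$ with fixed $0<u<1/2$. Then $C\to1$ by (\ref{steps}), while $C_0\to e^{2\pi i\Delta u}$ by (\ref{closed}). Letting $u$ approach $1/2$ shows that \emph{in the many-level limit}
\be\label{sharp}
\sup_t|C(t)-C_0(t)|\longrightarrow2\sin\frac{\pi\Delta}2 .
\ee
For light ions this is about $\pi\zeta^2/[2l(l+1)]$, which justifies the approximation of \cite{TR} there at all times. For $Z=92$ and $l=1$ it is $0.44$. With $a=b$ this means an error of $0.30$ in the transverse part of $\langle\boldsymbol\sigma\rangle$.

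We now turn to the revivals. According to (\ref{closed}), the harmonic $q$ revives whenever $q\tau$ is an integer. For $\tau_0\ge0$ let
\[
\mathcal R(\tau_0)=\{q\in\Z+\Delta:\ q\tau_0\in\Z\}.
\]
If $\tau_0$ is irrational, this set has at most one element. If $\tau_0=h/d$ in lowest terms, it is non-empty exactly when $h\Delta\in\Z$, and it is then a progression $q_0+d\Z$. Define
\be\label{height}
H(\tau_0)=
\begin{cases}
0,&\mathcal R=\emptyset,\\[1ex]
\dfrac{\sin\pi\Delta}{\pi|q_0|},&\mathcal R=\{q_0\},\\[2.5ex]
\dfrac{\sin\pi\Delta}{d\,|\sin(\pi q_0/d)|},&\mathcal R=q_0+d\Z .
\end{cases}
\ee
\emph{In the many-level limit, $\limsup|C(t)|\le H(\tau_0)$ along every sequence of times with $\tau\to\tau_0$. The bound is attained: the maximum of $|C|$ over the Kepler period that starts at $t=\tau_0T_{\rm rev}/2$ tends to $H(\tau_0)$.} The proof is in Appendix B. It needs some care, because $\sum_q|\sinc q|$ diverges.

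The coherence thus revives at the dense set of times
\be
t=\frac{s\,T_{\rm rev}}{2|k+\Delta|},\qquad k\in\Z,\quad s=1,2,\ldots
\ee
In the same limit $C_0$ revives only for $k=0$, and always to modulus one. The true revivals with $k\neq0$ can come much earlier. For $k=\pm1$ and $s=1$ they precede the revival of \cite{TR} by the factor $1/\Delta\pm1$.

The heights depend on the arithmetic nature of $\Delta$. If $\Delta$ is irrational, no revival with $\tau_0>0$ exceeds $\sinc\Delta$, so by (\ref{tangle}) the spin stays entangled. The last line of (\ref{height}) is the modulus of the mean of the $d$ numbers $e^{2\pi iq_0j/d}$, $0\le j<d$. It equals one only for $d=1$. Hence $H(\tau_0)=1$ exactly when $\tau_0$ and $\tau_0\Delta$ are both integers.

The revival of \cite{TR} is at $\tau_0=1/\Delta$, so it has full height only if $h=1/\Delta$ is an integer. Even then $C$ need not reach $1$. Appendix B shows that its limit points are convex combinations of the $h$-th roots of $(-1)^{h+1}$, and that every such root is reached. Therefore, \emph{for $b\ne0$ and in the many-level limit, the spin can return to a pure state at this revival if and only if $1/\Delta$ is an odd integer.} Uranium is very close to this condition. At $\tau=7$ all its harmonics have the same detuning, $q\tau-s=7\Delta-1\approx-2.7\times10^{-4}$.

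For finite packets one should use (\ref{closed}). At $\tau=s/q$ the term $(q,s)$ contributes to $C$ with modulus
\be\label{finite}
|\sinc q|\;e^{-q^2/8\sigma^2}\left[1+(8\pi s\sigma^2/N)^2\right]^{-1/4},
\ee
where we used $\beta\simeq8\pi\tau/N$. For $Z=92$, $l=1$, $N=80$ and $\sigma=2$, parameters used in \cite{TR}, this gives:
\begin{center}
\begin{tabular}{l|ccccc}
$q$&$\Delta+1$&$\Delta-1$&$\Delta+1$&$\Delta-1$&$\Delta$\\
$|s|$&1&1&2&2&1\\ \hline
$t/T_{\rm ls}$&3.3&4.4&6.7&8.9&26.7\\
modulus&0.09&0.12&0.07&0.10&0.76
\end{tabular}
\end{center}
Only the last column has a counterpart in \cite{TR}. The third and fourth lie in the interval where the spin was found there to be almost constant. The entries are values of the asymptotic formula (\ref{finite}). We have not evaluated the constants in the error terms, so the table carries no certified error bar at $N=80$.

\section{Conclusions}

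The spin of a radial wave packet in a hydrogenic ion is described at all times by the single function (\ref{main}), with a controlled error and without expansion in $Z\alpha$. The spin first moves in steps, one for each passage by the nucleus. After the collapse it revives at a dense set of times, with the heights (\ref{height}). Both effects are lost when non-relativistic wave functions are used, and (\ref{sharp}) gives the size of the resulting error.

Radiative decay and the size of the nucleus were not included. With the ratio $0.06$ of $T_{\rm ls}$ to the lifetime quoted in \cite{TR}, the revival at $26.7\,T_{\rm ls}$ comes after about $1.6$ lifetimes. The first two revivals in the table come within $0.3$ lifetimes. They can be told from the main precession by their frequencies $(1\pm\Delta)/T_{\rm cl}$.

\appendix
\section{Radial functions}

\emph{Proof of (\ref{reduce}).} We use the second-order form of the Dirac--Coulomb equation \cite{martin}. Let $\kappa=-l-1$ for $j=l+1/2$ and $\kappa=l$ for $j=l-1/2$. The column $D=(P,Q)^T$ obeys $D'=(A/r+B)D$, with
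\[
A=\begin{pmatrix}-\kappa&\zeta\\-\zeta&\kappa\end{pmatrix},\qquad
B=\frac1\zeta\begin{pmatrix}0&1+W\\1-W&0\end{pmatrix}.
\]
Put $g=\mathrm{sgn}(\kappa)\sqrt{\kappa^2-\zeta^2}$ and $\eta=\zeta/(\kappa+g)$, so that $|\eta|<1$. Then
\[
A^2=g^2,\qquad AB+BA=-2W,\qquad B^2=W^2/\nu^2,\qquad(1,-\eta)A=-g\,(1,-\eta).
\]
Since $g(g+1)=\lambda(\lambda+1)$, the function $f=P-\eta Q$ satisfies
\[
f''=\left[\lambda(\lambda+1)/r^2-2W/r+W^2/\nu^2\right]f .
\]
It is square integrable and $\lambda\ge1/2$. Hence $f=\gamma\,W^{1/2}u_{\nu\lambda}(Wr)$, and we choose the sign of $D$ so that $\gamma\ge0$.

The total energy is proportional to the electron mass, so the Hellmann--Feynman theorem gives $\|P\|^2-\|Q\|^2=W$. Thus $\|Q\|^2=(1-W)/2\le\zeta^2/4\nu^2$. It follows that $\|D-(f,0)\|$, and hence also $|\gamma-1|$, is at most $\zeta/(\sqrt2\,\nu)$.

It remains to undo the dilation. Integration by parts in (\ref{coulomb}) gives
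\[
\|ru'+u/2\|^2=\tfrac34-\lambda(\lambda+1)+\int_0^\infty(2r-r^2/\nu^2)u^2dr\le\nu^2 .
\]
Since $r\,d/dr+1/2$ generates the unitary dilations, $\|W^{1/2}u(Wr)-u(r)\|\le\nu|\ln W|\le\zeta^2/2\nu$. The three errors add up to less than $2\zeta/\nu$.

\medskip
\emph{Proof of (\ref{overlap}).} For $\lambda=\lambda'$ the formula is exact. Otherwise put $q=\nu-\nu'$ and $\Lambda=(\lambda-\lambda')(\lambda+\lambda'+1)$. A tilde marks quantities belonging to $(\nu',\lambda')$. Since $q\equiv\lambda-\lambda'$ modulo $1$ and $|\lambda-\lambda'|\le1/2$, we have $|q|\ge|\lambda-\lambda'|$. Green's identity for (\ref{coulomb}) gives
\be\label{green}
\langle u|\tilde u\rangle=\frac{\sqrt{\nu\nu'}}{\nu+\nu'}\,\frac{\Lambda I}q,\qquad
I=(\nu\nu')^{3/2}\int_0^\infty\frac{u\tilde u}{r^2}\,dr .
\ee
By the Schwarz inequality, the region $r>R=N^2/4$ contributes $O(1/N)$ to $I$.

For $r\le R$, where $r\le\nu^2$, we compare $u$ with a Bessel function by the Liouville transformation \cite{olver}. Let
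\[
K=\sqrt{2/r-1/\nu^2},\qquad x=\int_0^rK\,dr,\qquad\mu=2\lambda+1 .
\]
Then $K^{1/2}u$ solves $y_{xx}+(1-V)y=0$, with $V=\lambda(\lambda+1)/(rK)^2-K^{-3/2}(K^{-1/2})''$. Both $rV$ and $x^2/r$ are analytic functions of $r/\nu^2\in[0,1]$. Their values at zero are $(\mu^2-\frac14)/8$ and $8$, and the second function is positive. Therefore
\[
V=(\mu^2-\tfrac14)/x^2+O(N^{-2}).
\]

Put $y_\mu=\sqrt xJ_\mu(x)$ and $w=\min(1,x)^{\mu+1/2}$, so that $y_\mu=O(w)$. The regular solution $y$ with $y/y_\mu\to1$ at zero obeys the Volterra equation
\[
y(x)=y_\mu(x)+\int_0^xG(x,x')\,O(N^{-2})\,y(x')\,dx',
\]
where $G=\frac\pi2\sqrt{xx'}\,[Y_\mu(x)J_\mu(x')-J_\mu(x)Y_\mu(x')]$. From $\sqrt x\,Y_\mu=O(\min(1,x)/w)$ we get $|G(x,x')|w(x')=O(w(x))$ for $x'\le x$. Since $x=O(N)$, Gronwall's inequality gives $y=y_\mu+O(w/N)$.

The normalization follows from the explicit solution. With $m=\nu-\lambda-1$,
\[
u=\frac{(-1)^m}\nu\sqrt{\frac{m!}{\Gamma(\nu+\lambda+1)}}
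\Big(\frac{2r}\nu\Big)^{\lambda+1}e^{-r/\nu}L_m^{(\mu)}\Big(\frac{2r}\nu\Big).
\]
We compare the leading powers at $r=0$ and use $\Gamma(\nu+\lambda+1)/\Gamma(\nu-\lambda)=\nu^{\mu}[1+O(1/N)]$. This gives
\be
\nu^{3/2}u=(-1)^mK^{-1/2}\,[\,y_\mu(x)+O(w/N)\,],\qquad r\le R .
\ee

In the same range $|K-\tilde K|=O(|q|\sqrt r/N^3)$, and
\[
\tilde x-x=O\!\left(\frac{|q|x^3}{N^3}\right),\qquad
\frac{dr}{r^2(K\tilde K)^{1/2}}=\frac{4\,dx}{x^2}\left[1+O\!\left(\frac{x^2}{N^2}\right)\right].
\]
Here $x$ and $\tilde x$ are both comparable to $\sqrt r$, and $x(R)$ is comparable to $N$. The terms $O(w/N)$ and the correction to the measure each contribute $O(1/N)$ to $I$. Replacing $y_{\mu'}(\tilde x)$ by $y_{\mu'}(x)$ costs $O(|q|/N)$, because the derivative of $y_{\mu'}$ is bounded. Extending the integral to infinity costs $O(1/N)$.

We now use the Weber--Schafheitlin integral \cite{watson}
\[
\int_0^\infty J_\mu J_{\mu'}\frac{dx}x=\frac2\pi\,\frac{\sin[\pi(\mu-\mu')/2]}{\mu^2-\mu'^2}.
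\]
Since $\mu^2-\mu'^2=4\Lambda$ and $(-1)^{m+m'}\sin\pi(\lambda-\lambda')=\sin\pi q$, we find
\[
I=\frac{2\sin\pi q}{\pi\Lambda}+O\!\left(\frac{1+|q|}N\right).
\]
The ratio $|\Lambda|(1+|q|)/|q|$ is bounded, so (\ref{green}) becomes
\[
\langle u|\tilde u\rangle=\frac{2\sqrt{\nu\nu'}}{\nu+\nu'}\sinc q+O(1/N).
\]
The prefactor is $1+O(q^2/N^2)$, while $|\sinc q|\le1/|q|$ and $|q|\le N$. This proves (\ref{overlap}).

\section{Heights of the revivals}

Take the limit (\ref{limit}) with $\tau\to\tau_0$, and put $\xi=\sigma(\tau-\tau_0)$. The error of (\ref{closed}) tends to zero, and $z\to1$ for fixed $q$. Hence $S_q^\pm\to0$ if $q\tau_0\notin\Z$. If $s=q\tau_0\in\Z$, then
\be\label{res}
S_q^\pm=e^{2\pi iqt/T_{\rm cl}+2\pi is(N+\delta_\pm+q/2)}\,e^{-2\pi^2q^2\xi^2}+o(1).
\ee
It is enough to argue along subsequences. We may therefore assume that $\xi\to\xi_0\in[-\infty,\infty]$, and that $|\varphi_\pm|^2d\theta/2\pi$ converge weakly to probability measures $\rho_\pm$ on the circle. By (\ref{fourier}), the Fourier coefficients of $\rho_\pm$ are the limits of $S_k^\pm$.

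\medskip
\emph{Case 1: $\tau_0$ is irrational, or $\xi_0\ne0$.} The Fourier coefficients of $\rho_\pm$ are summable, so these measures have no atoms. Let
\[
F_M(\theta)=\sum_{|k|\le M}\Big(1-\frac{|k|}{M+1}\Big)\sinc(k+\Delta)\,e^{i(k+\Delta)\theta}.
\]
Then $e^{-i\Delta\theta}F_M$ is the Fej\'er mean of $e^{-i\Delta\theta}$ on $(-\pi,\pi)$. So $|F_M|\le1$, and $F_M\to1$ uniformly away from $\pm\pi$. There is no atom at $\pi$, and the Schwarz inequality gives
\[
\lim_{M\to\infty}\limsup_{N\to\infty}
\Big|C-\sum_{|k|\le M}\Big(1-\frac{|k|}{M+1}\Big)\sinc(k+\Delta)\,S^+_{k+\Delta}\Big|=0 .
\]
We may thus pass to the limit term by term. If $\mathcal R=\emptyset$ or $|\xi_0|=\infty$, then $C\to0$. If $\mathcal R=\{q_0\}$, then $|C|\to He^{-2\pi^2q_0^2\xi_0^2}$.

There remains $\tau_0=h/d$ with $\mathcal R=q_0+d\Z$ and $0<|\xi_0|<\infty$. Put $q=q_0+dj$, so that $s=q_0\tau_0+hj$. The only part of the phase in (\ref{res}) that is not affine in $j$ is $\pi hdj^2$, and this equals $\pi hdj$ modulo $2\pi$. Moreover
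\[
\sinc(q_0+dj)=(-1)^{(d+1)j}\,\frac{\sin\pi q_0}{d\sin(\pi q_0/d)}\,\sinc(j+q_0/d).
\]
Up to a phase and $o(1)$, $C$ is therefore $H$ times the sum (\ref{average}) with $y=q_0/d$, $v=d^2\xi_0^2$ and $q_*=0$. Hence $\limsup|C|\le H$.

\medskip
\emph{Case 2: $\tau_0=h/d$ and $\xi_0=0$.} Now $|S_d^\pm|\to1$, while $S_k^\pm\to0$ for $0<k<d$. So each $\rho_\pm$ consists of $d$ equal atoms, at the solutions of $e^{id\theta}=\lim S_d^\pm$. This is the fractional revival of \cite{averbukh}. By (\ref{res}), $S_d^-/S_d^+\to e^{2\pi ih\Delta}$.

If $\mathcal R=\emptyset$, then $h\Delta\notin\Z$. The two supports are then disjoint, and $C\to0$ by the Schwarz inequality.

If $q_0\in\mathcal R$, then $|S_{q_0}^+|\to1$. By (\ref{fourier}) this forces $\|\varphi_--S_{q_0}^+e^{-iq_0\theta}\varphi_+\|\to0$, so
\be\label{atoms}
C=S_{q_0}^+\int_{-\pi}^\pi e^{-iq_0\theta}|\varphi_+|^2\frac{d\theta}{2\pi}+o(1).
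\ee
When no atom is at $\pi$, this gives $|C|\to|d^{-1}\sum_{j=0}^{d-1}e^{-2\pi iq_0j/d}|=H$. An atom at $\pi$ may be shared between the two ends of the interval. Every limit point of the integral is then a convex combination of two numbers of modulus $H$. This completes the proof of the upper bound.

\medskip
\emph{Attainment.} Within a bounded number of Kepler periods of $\tau_0T_{\rm rev}/2$ we have $\xi\to0$. For irrational $\tau_0$, Case 1 then gives $|C|\to H$. For rational $\tau_0$, the phase of $S_d^+$ in (\ref{res}) takes every value during one period. We choose $t$ so that $S_d^+\to-e^{id\pi}$. Then no atom is at $\pi$, and Case 2 gives $|C|\to H$.

\medskip
\emph{The phase for $\tau_0=1/\Delta=h\in\Z$.} Every $q=k+\Delta$ is resonant, with $s=hq$. Modulo $2\pi$ we have $\pi hq^2\equiv\pi hq+\pi(\Delta-1)$. With $u=t/T_{\rm cl}+h(N+\delta_++\frac12)$, equation (\ref{res}) gives
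\[
S_q^+=e^{i\pi(\Delta-1)}e^{2\pi iqu-2\pi^2q^2\xi^2}+o(1),\qquad
S_1^+=e^{2\pi iu-2\pi^2\xi^2}+o(1).
\]
We use (\ref{average}) in Case 1 and (\ref{atoms}) in Case 2. In both cases every limit point of $C$ is a convex combination of the numbers $e^{i\pi(\Delta-1)+2\pi im\Delta}$, $m\in\Z$. These are the $h$-th roots of $(-1)^{h+1}$. Each of them is reached, by (\ref{atoms}), at one of $h$ consecutive instants at which $u$ is an integer. The number $1$ belongs to their convex hull only if it is one of them, that is, only if $h$ is odd.

\begin{thebibliography}{99}
\bibitem{parker} J.~Parker and C.~R.~Stroud, Jr., Phys. Rev. Lett. {\bf 56}, 716 (1986).
\bibitem{alber} G.~Alber, H.~Ritsch and P.~Zoller, Phys. Rev. A {\bf 34}, 1058 (1986).
\bibitem{averbukh} I.~Sh.~Averbukh and N.~F.~Perelman, Phys. Lett. A {\bf 139}, 449 (1989).
\bibitem{leichtle} C.~Leichtle, I.~Sh.~Averbukh and W.~P.~Schleich, Phys. Rev. Lett. {\bf 77}, 3999 (1996).
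\bibitem{bluhm} R.~Bluhm and V.~A.~Kosteleck\'y, arXiv:hep-ph/9410325.
\bibitem{wen} H.~Wen, S.~N.~Pisharody, J.~M.~Murray and P.~H.~Bucksbaum, Phys. Rev. A {\bf 73}, 052504 (2006).
\bibitem{circular} R.~Arvieu, P.~Rozmej and M.~Turek, arXiv:quant-ph/0001051.
\bibitem{elliptic} P.~Rozmej, M.~Turek, R.~Arvieu and I.~Sh.~Averbukh, arXiv:quant-ph/0201015.
\bibitem{TR} M.~Turek and P.~Rozmej, arXiv:quant-ph/0404084.
\bibitem{bhatti} S.~A.~Bhatti, C.~L.~Cromer and W.~E.~Cooke, Phys. Rev. A {\bf 24}, 161 (1981).
\bibitem{wang} X.~Wang and W.~E.~Cooke, Phys. Rev. Lett. {\bf 67}, 976 (1991).
\bibitem{zobay} O.~Zobay and G.~Alber, Phys. Rev. A {\bf 52}, 541 (1995).
\bibitem{gorin} T.~Gorin, T.~Prosen, T.~H.~Seligman and M.~\v Znidari\v c, arXiv:quant-ph/0607050.
\bibitem{riviere} G.~Rivi\`ere and H.~Uebersch\"ar, arXiv:1711.08735.
\bibitem{bolte} J.~Bolte and R.~Glaser, arXiv:math-ph/0403030.
\bibitem{martin} P.~C.~Martin and R.~J.~Glauber, Phys. Rev. {\bf 109}, 1307 (1958); L.~C.~Biedenharn, Phys. Rev. {\bf 126}, 845 (1962).
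\bibitem{olver} F.~W.~J.~Olver, {\em Asymptotics and Special Functions} (Academic Press, 1974), Chap.~12.
\bibitem{watson} G.~N.~Watson, {\em A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944), Sec.~13.41.
\end{thebibliography}

\end{document}
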